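\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm,enumitem,fullpage,hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eo}{\mathfrak{e}_0}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mbh}{\mathbb{H}}
\newcommand{\sff}{\mathrm{I\!I}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ricc}{Ric}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\allowdisplaybreaks

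\title{Index and regularity of phase transitions with prescribed mean curvature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mantoulidis's theorem on the inhomogeneous Allen--Cahn equation: the Morse index is lower semicontinuous in the sharp interface limit and, under multiplicity one, level sets converge in $C^{2,\alpha}$ and index plus nullity is upper semicontinuous. The regularity comes from linearizing at a flat transition layer, one point at a time. The eigenvalue bounds come from Bochner's formula. No approximate solution or corrector is constructed, and no expansion to order $o(\eps^2)$ is needed.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

On a closed Riemannian manifold $(M^n,g)$, $n \geq 2$, the inhomogeneous Allen--Cahn equation
\begin{equation} \label{eq:pde}
\eps^2 \Delta u = W'(u) + \eps \mfh
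\end{equation}
is the Euler--Lagrange equation of
\[ E_{\eps,\mfh}[u] := \int_M (e_\eps(u) + \mfh u) \, d\mu_g, \qquad e_\eps(u) := \tfrac{\eps}{2} |\nabla u|^2 + \eps^{-1} W(u). \]
The potential $W$ is smooth and even, and for some $\kappa > 0$, $\beta \in (0,1)$:
\begin{itemize}
\item $W \geq 0$, with zero set $\{\pm 1\}$;
\item $W' < 0$ on $(0,1)$, and $W''(0) \neq 0$;
\item $W''(s) \geq \kappa$ whenever $|s| \geq 1-\beta$.
\end{itemize}
Let $\mbh$ be an increasing solution of $\mbh'' = W'(\mbh)$ with $\mbh(\pm\infty) = \pm 1$. It is unique up to translation, and its derivatives decay exponentially. Put $\eo := \int_\RR (\mbh')^2$.

Throughout, $\alpha \in (0,1)$ is fixed and $(u_i,\eps_i,\mfh_i)$ are solutions of \eqref{eq:pde} with
\begin{equation} \label{eq:assumptions}
0 < \eps_i \to 0, \qquad \sup_i \big( E_{\eps_i,\mfh_i}[u_i] + \Vert \mfh_i \Vert_{C^{3,\alpha}(M)} \big) < \infty.
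\end{equation}
We pass to a subsequence along which $\mfh_i \to \mfh \in C^{3,\alpha}(M)$ in $C^3$, and along which the conclusions of the compactness theorem of \cite{HT, Tonegawa, RT} hold (see \cite{Guaraco, BW} for Riemannian backgrounds):
\begin{enumerate}[label=(\Alph*)]
\item \label{it:varifold} the varifolds with weight $\eo^{-1} \eps_i |\nabla u_i|^2 \, d\mu_g$ and tangent planes $(\nabla u_i)^\perp$ converge to an integral $(n-1)$-varifold $V$, whose density we call $\Theta$;
\item \label{it:equipartition} $\tfrac{\eps_i}{2} |\nabla u_i|^2 - \eps_i^{-1} W(u_i) \to 0$ in $L^1$;
\item \label{it:domain} $u_i \to 1 - 2 \cdot \mathbf{1}_\Omega$ in $L^1$, for a Caccioppoli set $\Omega$ with $\partial^* \Omega \subset \spt \Vert V \Vert$;
\item \label{it:critical} $(V;\Omega)$ is critical, under ambient flows, for
\[ A[V;\Omega] = A_{2\eo^{-1}\mfh}[V;\Omega] := \Vert V \Vert(M) - 2\eo^{-1} \int_\Omega \mfh \, d\mu_g. \]
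\end{enumerate}

For $\mfh_i \equiv 0$, the finer relations between $u_i$ and $V$ are due to the following authors:
\begin{itemize}
\item Hiesmayr \cite{Hiesmayr} and Gaspar \cite{Gaspar}, after Le \cite{Le}, bounded the index of $V$ by that of $u_i$.
\item Wang--Wei \cite{WW1, WW2} found the $C^{2,\alpha}$ estimates for transition layers.
\item Chodosh--Mantoulidis \cite{CM} bounded the index plus nullity of $u_i$ by that of $V$ when $\Theta \equiv 1$.
\end{itemize}
Mantoulidis \cite[Theorem 1]{Mantoulidis} treated general $\mfh_i$. Our purpose is to give a simpler proof of his theorem. The notation is explained in Section \ref{sec:variations}.

\begin{theo}[Mantoulidis] \label{theo:main}
Let $(u_i,\eps_i,\mfh_i)$ satisfy \eqref{eq:assumptions}, with limits $V$, $\Omega$, $\mfh$ as above.
\begin{enumerate}[label=(\alph*)]
\item We have $\ind_A(V;\Omega) \leq \liminf_i \ind_{E_{\eps_i,\mfh_i}}(u_i)$.
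\item Let $U \subset M$ be open, with $\bar U \cap \sing V = \emptyset$ and $\Theta \equiv 1$ on $\Gamma' := U \cap \spt \Vert V \Vert$. There is an open $U' \supset \Gamma'$ such that, for each $\tau \in (-1,1)$, the level sets $\Gamma'_{i,\tau} := \{ u_i = \tau \} \cap U'$ converge to $\Gamma'$ in $C^{2,\alpha}$. Their mean curvatures $H_{i,\tau} = \divg(\nabla u_i / |\nabla u_i|)$ obey
\begin{equation} \label{eq:main.mean.curv}
\Vert H_{i,\tau} - 2\eo^{-1} \mfh_i \Vert_{C^0(\Gamma'_{i,\tau})} + \eps_i^\alpha [ H_{i,\tau} - 2\eo^{-1} \mfh_i ]_{\alpha,\Gamma'_{i,\tau}} = O(\eps_i).
\end{equation}
\item If $\Theta \equiv 1$ on all of $\spt \Vert V \Vert$, then\footnote{In \cite{Mantoulidis} the left side is printed with $\mfh_i$. We read this as $\mfh$, the function for which $(V;\Omega)$ is critical.}
\[ \ind_A(V;\Omega) + \nul_A(V;\Omega) \geq \limsup_i \big( \ind_{E_{\eps_i,\mfh_i}}(u_i) + \nul_{E_{\eps_i,\mfh_i}}(u_i) \big). \]
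\end{enumerate}
\end{theo}

In \cite{Mantoulidis}, part (b) is proved by bending $\mbh$ along the level set in Fermi coordinates, shifting it by an implicitly defined function, and iterating coupled estimates for the shift and the error. Part (c) then uses an expansion of $u$ to order $o(\eps^2)$ with four correctors, whose contributions to the second variation are computed one by one. We replace these steps by two observations.
\begin{itemize}
\item \textbf{A flat model is accurate enough.} Let the level set have curvature at most $\delta$ at scale $\eps$. Near one of its points, $u$ differs by $O(\delta)$ from the \emph{flat} layer tangent there, in a norm with a decaying weight. The difference therefore solves a fixed linear equation on $\RR^n$ up to $O(\delta^2)$. Variables separate in this equation, and $O(\delta^2)$ is exactly the accuracy required by \eqref{eq:main.mean.curv}.
\item \textbf{The solution supplies its own ground state.} We split test functions along the normal derivative of $u$ itself. Bochner's formula says exactly how the second variation acts on this function, and the terms $|\sff|^2$, $\ricc(\bm n,\bm n)$, $\partial_{\bm n} \mfh$ all appear at leading order.
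\end{itemize}
Part (a) is proved by inner variations, as before, but completing a square removes the need to calculate them.

Besides \ref{it:varifold}--\ref{it:critical}, which are needed to state the theorem, we quote Wang's rigidity theorem for entire solutions (Theorem \ref{theo:wang}), interior elliptic estimates, and classical facts on varifolds and minimal hypersurfaces \cite{Simon}. All of these are inputs to \cite{Mantoulidis} as well. We use no result of \cite{Mantoulidis, CM, WW1, WW2}. Remarks \ref{rema:upper}, \ref{rema:regularity}, \ref{rema:lower} record the ideas that we take from these and other papers.

\section{Second variations of $A$ and $E_{\eps,\mfh}$} \label{sec:variations}

From now on we usually write $u$, $\eps$ for $u_i$, $\eps_i$. Assertions are made for large $i$, limits are taken as $i \to \infty$, and constants do not depend on $i$.

\subsection{The limit functional} \label{sec:variations.limit}

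Let $\reg V$ be the set of points of $\spt \Vert V \Vert$ near which the support is an embedded $C^2$ hypersurface, and let $\sing V$ be the rest of the support. Tangential variations in \ref{it:critical} show that $\Theta$ is locally constant on $\reg V$. By \ref{it:domain}, $\Omega$ locally occupies neither, one, or both sides of $\reg V$. So the mean curvature of $\reg V$ is locally a constant multiple of $\mfh$, and $\reg V$ is $C^{5,\alpha}$.

By \ref{it:critical}, $V$ has bounded mean curvature, so $\Theta \geq 1$ on its support. Allard's theorem and Schauder theory show that points of density one are regular. Thus
\[ \Sigma_1 := \{ \Theta = 1 \} \text{ is open in } \reg V, \qquad \cO := \{ \Theta \leq 1 \} = \Sigma_1 \cup (M \setminus \spt \Vert V \Vert) \text{ is open in } M. \]

Let $\bm X$ be a vector field supported away from $\sing V$ and normal along $\reg V$, locally $\bm X = f \bm n$. On $\partial^* \Omega$ we let the unit normal $\bm n$ point out of $\Omega$. The second derivative of $A$ along the flow of $\bm X$ is given by the classical formula
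\begin{equation} \label{eq:second.variation}
\delta^2 A\{\bm X,\bm X\} = \int \big[ |\nabla f|^2 - (|\sff|^2 + \ricc(\bm n,\bm n)) f^2 \big] \, d\Vert V \Vert - 2\eo^{-1} \int_{\partial^* \Omega} (\partial_{\bm n} \mfh) f^2 \, d\cH^{n-1},
\end{equation}
with $\nabla f$ the gradient on $\reg V$. Set
\[ \lambda_\ell(A) := \inf_F \max_{\bm X \in F \setminus \{0\}} \frac{\delta^2 A\{\bm X,\bm X\}}{\int |\bm X|^2 \, d\Vert V \Vert}, \]
where $F$ runs over $\ell$-dimensional spaces of compactly supported $C^1$ normal fields on $\reg V$. Then $\ind_A(V;\Omega)$ and $\nul_A(V;\Omega)$ count the $\ell \geq 1$ with $\lambda_\ell(A) < 0$ and $\lambda_\ell(A) = 0$, respectively.

\subsection{The diffuse functional}

The second variation of $E_i := E_{\eps_i,\mfh_i}$ at $u = u_i$ is
\[ \delta^2 E_i\{w,w\} = \int_M \big[ \eps |\nabla w|^2 + \eps^{-1} W''(u) w^2 \big] \, d\mu_g, \qquad w \in C^1(M). \]
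Its eigenvalues $\lambda_\ell(E_i)$, index, and nullity are defined in the same way, with $\int_M w^2 \, d\mu_g$ in the denominator.

\section{Upper bounds for the diffuse eigenvalues} \label{sec:upper}

\begin{theo} \label{theo:upper}
For every $\ell$, $\limsup_i \eps_i^{-1} \lambda_\ell(E_i) \leq \lambda_\ell(A)$.
\end{theo}

\begin{rema} \label{rema:upper}
The test functions $\bm X \cdot \nabla u$, with $\nabla_{\bm n} \bm X = 0$, are those of \cite{Le, Gaspar, Mantoulidis}. Our only change is to compare the two functionals through \eqref{eq:square}, without expanding either one.
\end{rema}

\begin{proof}[Proof of Theorem \ref{theo:upper}]
Take $F$ as in the definition of $\lambda_\ell(A)$. By approximation we may assume that its elements are $C^3$. Extend them to $M$ by parallel transport along normal geodesics, followed by one fixed cutoff. The extension is linear, is supported away from $\sing V$, and has $\nabla_{\bm n} \bm X = 0$ on $\reg V$.

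Let $\Phi^t$ be the flow of $\bm X \in F$, let $J_t$ be its Jacobian, and let $|\cdot|_t$ be the norm induced on covectors by $(\Phi^t)^* g$. Changing variables,
\[ \cE_i(t) := E_i[u \circ \Phi^{-t}] = \int_M \big[ \tfrac{\eps}{2} |du|_t^2 + \eps^{-1} W(u) + (\mfh_i \circ \Phi^t) u \big] J_t \, d\mu_g. \]
As $u$ is critical, $\cE_i''(0) = \delta^2 E_i\{\bm X \cdot \nabla u, \bm X \cdot \nabla u\}$. In the integral, $t$ enters only through coefficients that do not involve $u$. Differentiating these twice and using \ref{it:varifold}--\ref{it:domain} gives $\cE_i''(0) \to \cE''(0)$, where
\[ \cE(t) := \eo \int \tfrac12 (|\nu|_t^2 + 1) J_t \, d\Vert V \Vert + \int_M \mfh \, d\mu_g - 2 \int_{\Phi^t(\Omega)} \mfh \, d\mu_g \]
and $\nu$ is a unit covector annihilating the tangent plane of $V$. The Jacobian of $\Phi^t$ along that plane is $|\nu|_t J_t$. Hence
\begin{equation} \label{eq:square}
\cE(t) = \eo A[\Phi^t_\# V; \Phi^t(\Omega)] + \int_M \mfh \, d\mu_g + \tfrac12 \eo \int (|\nu|_t - 1)^2 J_t \, d\Vert V \Vert.
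\end{equation}
At $t = 0$ we have $|\nu|_t = 1$ and $\partial_t |\nu|_t = - \nabla_{\bm n} \bm X \cdot \bm n = 0$, so the last term does not contribute to $\cE''(0)$. Using \ref{it:varifold} once more,
\[ \delta^2 E_i\{\bm X \cdot \nabla u, \bm X \cdot \nabla u\} \to \eo \, \delta^2 A\{\bm X,\bm X\}, \qquad \eps \int_M (\bm X \cdot \nabla u)^2 \, d\mu_g \to \eo \int |\bm X|^2 \, d\Vert V \Vert. \]
These are quadratic forms on a finite-dimensional space, so they converge uniformly on its unit sphere. In particular $\{ \bm X \cdot \nabla u : \bm X \in F \}$ is $\ell$-dimensional, and we conclude by using it as a competitor for $\lambda_\ell(E_i)$.
\end{proof}

\section{Multiplicity-one layers: linearization at a flat model} \label{sec:regularity}

Fix $\tau \in (-1,1)$, translate $\mbh$ so that $\mbh(0) = \tau$, and write $\Gamma := \{ u = \tau \}$.

\begin{theo} \label{theo:regularity}
Let $\Sigma'$ be an open subset of $\Sigma_1$ with compact closure in $\Sigma_1$, and let $U'$ be a sufficiently thin normal tube over $\Sigma'$, independent of $\tau$. Then $\Gamma \cap U'$ is a normal graph over $\Sigma'$ that tends to zero in $C^{2,\alpha}$, and \eqref{eq:main.mean.curv} holds on it.
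\end{theo}

\begin{rema} \label{rema:regularity}
Three ideas below come from \cite{WW1} (see also \cite{CM, Mantoulidis}): the mean curvature is found by projecting onto $\mbh'$, horizontal derivatives obey better estimates, and a conditional $C^{2,\alpha}$ estimate yields a curvature bound by rescaling. Invertibility of the linearized operator under a Dirichlet condition on the interface is used in \cite{MarxKuo}. The closest simplification known to us is that of Long--Zou \cite[Appendix A]{LZ}, for the quartic potential on $\RR^n$ with $\mfh \equiv 0$. They also dispense with the shift and use localized weighted estimates, but they work in Fermi coordinates and factor the normal operator. For a free boundary model, An \cite{An} has a short proof of an estimate like \eqref{eq:quadratic} by a different method.
\end{rema}

We start from three standard bounds, which are derived in Appendix \ref{app:apriori}. Let $Z := \{ |u| \leq 1-\beta \}$. For some $\sigma > 0$,
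\begin{gather}
|u| \leq 1 + C\eps, \qquad \eps^k |\nabla^k u| \leq C \quad (k = 1,2,3), \label{eq:bounds} \\
\eps |\nabla u| + \eps^2 |\nabla^2 u| \leq C \big( e^{-\sigma \dist(\cdot, Z)/\eps} + \eps^2 \big), \label{eq:decay} \\
\limsup_i \, r_i^{1-n} \int_{B_{r_i}(p_i)} e_\eps(u) \, d\mu_g \leq \eo \, \omega_{n-1} \Theta(p) \quad \text{whenever } p_i \to p, \; r_i \to 0. \label{eq:ratio}
\end{gather}
Here $\omega_{n-1}$ is the volume of the unit ball of $\RR^{n-1}$. As in \cite{CM, Mantoulidis}, limits at scale $\eps$ are identified by the following result.

\begin{theo}[{Wang \cite[Section 11]{Wang}}] \label{theo:wang}
Suppose $v : \RR^n \to [-1,1]$ solves $\Delta v = W'(v)$ and $\int_{B_s} e_1(v) \leq \eo \omega_{n-1} s^{n-1}$ for all $s > 0$. Then $v \equiv \pm 1$, or $v(x) = \mbh(x \cdot \bm e + t_0)$ for a unit vector $\bm e$ and some $t_0 \in \RR$.
\end{theo}

Given base points $p_i$, we use rescaled normal coordinates:
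\[ v(x) := u(\exp_{p_i}(\eps x)), \qquad x = (x',t) \in \RR^{n-1} \times \RR. \]
When $p_i \in \Gamma$, the $t$-axis is taken in the direction of $\nabla u(p_i)$. We regard $\mbh = \mbh(t)$ as a function on $\RR^n$, and write $\nabla'$ for the gradient in $x'$. Estimates proved along arbitrary sequences of base points are uniform in the base point, as one sees by choosing a nearly worst point for each $i$.

\begin{lemm} \label{lemm:blowup}
Let $K \subset \cO$ be compact and $p_i \in K$.
\begin{enumerate}[label=(\roman*)]
\item Subsequentially, $v$ converges in $C^2_{\mathrm{loc}}$ to one of the functions in Theorem \ref{theo:wang}. If $p_i \in \Gamma$, then $v \to \mbh$. In particular, $\nabla u \neq 0$ and $\eps |\sff_\Gamma| = o(1)$ on $\Gamma \cap K$.
\item The sets $\Gamma \cap K$ accumulate only on $\Sigma_1$, the set $Z \cap K$ lies within $C\eps$ of $\Gamma$, and every point of $\Sigma_1$ is a limit of points of $\Gamma$.
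\item If $r_i \to 0$ and $r_i/\eps_i \to \infty$, then $\cH^{n-1}(\Gamma \cap B_{r_i}(p_i)) \leq (1+o(1)) \, \omega_{n-1} r_i^{n-1}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Combine \eqref{eq:bounds}, \eqref{eq:ratio} with $r_i = s\eps_i$, and Theorem \ref{theo:wang}.

(ii) If $p_i \in \Gamma \cup Z$ and $p_i \to p$, then the limit in (i) is nonconstant. So it crosses the level $\tau$ within a bounded distance of the origin, and $\Theta(p) \neq 0$ by \eqref{eq:ratio}. This gives the first two claims. By \eqref{eq:decay}, an open ball that misses $Z$ along a subsequence carries no mass of $V$, which gives the third.

(iii) Fix $T$. By (i), applied on a compact neighborhood of $K$, the map $(q,t) \mapsto \exp_q(\eps t \, \bm n_\Gamma)$ is injective on $(\Gamma \cap B_{r_i}(p_i)) \times (-T,T)$. Its Jacobian is $(1+o(1))\eps$, and $\eps e_\eps(u) = \mbh'(t)^2 + o(1)$ at the image point. Thus
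\[ \Big( \int_{-T}^T (\mbh')^2 - o(1) \Big) \cH^{n-1}(\Gamma \cap B_{r_i}(p_i)) \leq \int_{B_{r_i + T\eps}(p_i)} e_\eps(u) \, d\mu_g. \]
Apply \eqref{eq:ratio} and let $T \to \infty$.
\end{proof}

The linear theory that we need concerns a single Euclidean operator, $L := \Delta - W''(\mbh)$. For a function $\phi$ on $\RR^n$, put
\[ \Pi\phi(x') := \eo^{-1} \int_\RR \phi(x',t) \mbh'(t) \, dt, \qquad \phi^\perp := \phi - (\Pi\phi) \mbh'. \]
Since $L\mbh' = 0$, integration by parts in $t$ shows that, for $\phi \in C^2_c(\RR^n)$,
\begin{equation} \label{eq:separation}
\Delta (\Pi\phi) = \Pi(L\phi), \qquad L(\phi^\perp) = (L\phi)^\perp.
\end{equation}
The next lemma is an energy estimate, proved in Appendix \ref{app:linear}.

\begin{lemm} \label{lemm:linear}
Let $\rho := e^{-\gamma(|x'|+|t|)}$, with $\gamma > 0$ sufficiently small. For all $\phi \in C^2_c(\RR^n)$,
\begin{align}
\Vert \rho \phi^\perp \Vert_{H^1(\RR^n)} & \leq C \Vert \rho L\phi \Vert_{L^2(\RR^n)}, \label{eq:linear.perp} \\
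\Vert \rho \phi \Vert_{L^2(\RR^n)} & \leq C \Vert \rho L\phi \Vert_{L^2(\RR^n)} + C \Vert \rho \phi \Vert_{L^2(\{t=0\})}. \label{eq:linear.full}
\end{align}
\end{lemm}

We come to the main estimate. A quantity depending on $i$ and $x$ is called $O_*(\delta^k)$ if, for \emph{every} $\gamma > 0$, it is bounded by $C_\gamma \delta^k e^{\gamma |x|}$ for large $i$. The product of two $O_*(\delta)$ terms is $O_*(\delta^2)$. Because $\mbh'$ decays exponentially, $\Pi$ and $\perp$ preserve these classes.

\begin{prop} \label{prop:flat}
Let $K \subset \cO$ be compact and $\theta \in (0,1)$. Suppose that $p_i \in \Gamma$ and $\Lambda = \Lambda_i \geq 1$ satisfy
\[ B_{1/\Lambda}(p_i) \subset K, \qquad |\sff_\Gamma| \leq \Lambda \text{ on } \Gamma \cap B_{1/\Lambda}(p_i), \qquad \delta := \eps \Lambda \to 0. \]
Then there are functions $c = c_i(x')$ such that, for $|x| \leq R := \delta^{-1/4}$,
\begin{align}
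\Vert v - \mbh \Vert_{C^{2,\theta}(B_1(x))} & = O_*(\delta), \label{eq:flat.first} \\
\Vert \nabla' v - \mbh' \nabla' c \Vert_{C^{1,\theta}(B_1(x))} & = O_*(\delta^2). \label{eq:flat.second}
\end{align}
Moreover, $H := \divg(\nabla u/|\nabla u|)$ satisfies
\begin{equation} \label{eq:quadratic}
\Vert H - 2\eo^{-1} \mfh_i \Vert_{C^0(B_\eps(p_i))} + \eps^\theta [ H - 2\eo^{-1} \mfh_i ]_{\theta, B_\eps(p_i)} \leq C \eps \Lambda^2.
\end{equation}
\end{prop}

\begin{proof}
Note that $\eps \leq \delta$ and $\eps R \to 0$. In the coordinates $x$, the metric $\eps^{-2} g$ differs from the Euclidean one by $O(\eps^2 (1+|x|)^2)$, and so do its derivatives.

\emph{Step 1: $v - \mbh \to 0$ uniformly on $B_{2R}$.} Dilate $\Gamma$ about $p_i$ by $(\eps R)^{-1}$. Its curvature is then at most $\delta^{3/4}$ on a ball of radius $\delta^{-3/4}$. So it subconverges, locally graphically, to a union of hyperplanes that includes $\{t=0\}$. By Lemma \ref{lemm:blowup}(iii) there is no other hyperplane, and the multiplicity is one. Hence, in the cylinder $\{|x'|, |t| < 3R\}$, the set $\{v = \tau\}$ is a single graph $t = f(x')$, with $v > \tau$ above it and $v < \tau$ below it. We have $f(0) = 0$, $\nabla' f(0) = 0$ and $|\nabla'^2 f| \leq C\delta$. Therefore $|f| \leq C\delta |x'|^2 \leq C \delta^{1/2}$ and, by \eqref{eq:bounds},
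\begin{equation} \label{eq:trace}
|v(x',0) - \mbh(0)| \leq C \delta |x'|^2.
\end{equation}
Now take any $x_i = (x_i',t_i) \in B_{2R}$. As in Lemma \ref{lemm:blowup}(i), $v(x_i + \cdot)$ subconverges to one of the functions in Theorem \ref{theo:wang}. If $t_i \to t_\infty \in \RR$, the limit is $\geq \tau$ above $\{t = -t_\infty\}$ and $\leq \tau$ below, so it is $\mbh(t + t_\infty)$. If $t_i \to \pm\infty$, the limit stays on the corresponding side of $\tau$, so it is $\pm 1$. In each case $v(x_i) - \mbh(t_i) \to 0$.

\emph{Step 2: proof of \eqref{eq:flat.first}.} Let $\phi$ be $v - \mbh$ times a cutoff that is bounded in $C^3$, equals $1$ on $B_{R+1}$, and is supported in $B_{2R}$. Set $a := \eps \mfh_i(p_i)$ and $b := \int_0^1 (1-s) W'''(\mbh + s\phi) \, ds$; note that $b$ is bounded in $C^1$. We claim that, on all of $\RR^n$,
\begin{equation} \label{eq:phi}
L\phi = a + b\phi^2 + \cR, \qquad |\cR| + |\nabla \cR| = O_*(\delta^2).
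\end{equation}
On $B_R$, \eqref{eq:pde} and Taylor's formula give
\[ \cR = (\Delta - \Delta_{\eps^{-2}g}) v + \eps \big( \mfh_i(\exp_{p_i}(\eps x)) - \mfh_i(p_i) \big), \]
so $|\cR| + |\nabla \cR| \leq C\eps^2 (1+|x|)^2$ by \eqref{eq:bounds}. Off $B_R$, $\cR$ is bounded in $C^1$, while $\delta^2 e^{\gamma R} \to \infty$. This proves the claim.

Insert \eqref{eq:trace} and \eqref{eq:phi} into \eqref{eq:linear.full}. Since $b\phi \to 0$ uniformly by Step 1,
\[ \Vert \rho\phi \Vert_{L^2} \leq C_\gamma \delta + o(1) \Vert \rho\phi \Vert_{L^2}. \]
We absorb the last term. As $\gamma$ is arbitrarily small, $\Vert \phi \Vert_{L^2(B_2(x))} = O_*(\delta)$. Interior estimates for $(L - b\phi)\phi = a + \cR$ give $|\phi| + |\nabla \phi| = O_*(\delta)$. So \eqref{eq:phi} becomes
\begin{equation} \label{eq:phi.linear}
L\phi = a + G, \qquad |G| + |\nabla G| = O_*(\delta^2),
\end{equation}
and Schauder estimates give \eqref{eq:flat.first}.

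\emph{Step 3: proof of \eqref{eq:flat.second}.} Let $c := \Pi\phi$ and $j \leq n-1$. Differentiating \eqref{eq:phi.linear} removes the constant $a$:
\[ L (\partial_j \phi) = \partial_j G = O_*(\delta^2). \]
By \eqref{eq:linear.perp}, the function $(\partial_j \phi)^\perp = \partial_j \phi - \mbh' \partial_j c$ is $O_*(\delta^2)$ in $L^2(B_2(x))$. By \eqref{eq:separation}, its image under $L$ is $O_*(\delta^2)$ pointwise. Interior $C^{1,\theta}$ estimates give \eqref{eq:flat.second}.

\emph{Step 4: proof of \eqref{eq:quadratic}.} On $B_1$, $\mbh'$ is bounded below, and $\nabla' v$ and $\partial_t v - \mbh'$ are $O(\delta)$ in $C^{1,\theta}$. Hence
\begin{equation} \label{eq:normal}
\frac{\nabla v}{|\nabla v|} = \Big( \frac{\nabla' v}{\mbh'}, 1 \Big) + O(\delta^2) = (\nabla' c, 1) + O(\delta^2) \quad \text{in } C^{1,\theta}(B_1).
\end{equation}
Take the divergence. Using $\eps^{-2} g$ in place of the Euclidean metric costs $O(\eps^2)$, so $\eps H = \Delta c + O(\delta^2)$ in $C^{0,\theta}(B_1)$. On the other hand, \eqref{eq:separation}, \eqref{eq:phi.linear} and $\int_\RR \mbh' = 2$ give
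\[ \Delta c = 2\eo^{-1} a + \Pi G = 2 \eo^{-1} \eps \mfh_i + O(\delta^2) \quad \text{in } C^1(B_1). \]
Divide by $\eps$ and scale back.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:regularity}]
We first show that $|\sff_\Gamma|$ is bounded on compact subsets of $\cO$. Let $\bar B_{2r}(p) \subset \cO$, and let $p_i$ maximize $(2r - \dist(p,\cdot)) |\sff_\Gamma|$ on $\Gamma \cap \bar B_{2r}(p)$. Put
\[ s := r - \tfrac12 \dist(p,p_i), \qquad \Lambda := 2 |\sff_\Gamma|(p_i). \]
The maximum equals $s\Lambda$, and $|\sff_\Gamma| \leq \Lambda$ on $\Gamma \cap B_s(p_i)$. Suppose that $s\Lambda \to \infty$ along a subsequence. Then $\Lambda \to \infty$, while $\delta = \eps\Lambda \to 0$ by Lemma \ref{lemm:blowup}(i). So \eqref{eq:quadratic} holds around every point of $\Gamma \cap B_{s/2}(p_i)$. Its $C^0$ part also controls the H\"older quotient of points more than $\eps$ apart. In the metric $\Lambda^2 g$, this piece of $\Gamma$ therefore has curvature at most $1$, and mean curvature $\tilde H$ with
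\[ \Vert \tilde H \Vert_{C^{0,\theta}} \leq C (\Lambda^{-1} + \delta^{1-\theta}) \to 0. \]
By Schauder estimates and Lemma \ref{lemm:blowup}(iii), it subconverges, locally graphically in $C^2$, to a complete minimal hypersurface of $\RR^n$. The limit has $|\sff| = \tfrac12$ at the origin, and area at most $\omega_{n-1} T^{n-1}$ in $B_T$ for every $T$. Equality then holds in the monotonicity formula, so the limit is a smooth cone, that is, a hyperplane. This contradiction proves the curvature bound.

We may now take $\Lambda$ constant in \eqref{eq:quadratic}. With $\theta = \alpha$, this gives \eqref{eq:main.mean.curv}.

Choose the tube $U'$ so that its closure meets $\spt \Vert V \Vert$ only in $\bar\Sigma'$. By the curvature bound and Lemma \ref{lemm:blowup}(ii), near each point of $\bar\Sigma'$ the set $\Gamma$ is a nonempty union of graphs over $\Sigma_1$ that tend to zero in $C^1$. There is only one graph, by Lemma \ref{lemm:blowup}(iii) with $r_i \to 0$ slowly. For $\theta \in (\alpha,1)$, its mean curvature is bounded in $C^{0,\theta}$ by \eqref{eq:quadratic}. So the graph is bounded in $C^{2,\theta}$ and tends to zero in $C^{2,\alpha}$.
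\end{proof}

\section{Lower bounds for the diffuse eigenvalues} \label{sec:lower}

\begin{theo} \label{theo:lower}
If $\Theta \equiv 1$ on $\Sigma := \spt \Vert V \Vert$, then $\lim_i \eps_i^{-1} \lambda_\ell(E_i) = \lambda_\ell(A)$ for every $\ell$.
\end{theo}

\begin{rema} \label{rema:lower}
Splitting a test function into a multiple of an approximate ground state and a coercive remainder is a classical device \cite{Chen, AFS}, and the three estimates of Lemma \ref{lemm:blocks} are patterned on \cite[Section 5]{CM} and \cite[Section 5]{Mantoulidis}. Those two papers build the ground state from one-dimensional profiles. We build it from $\nabla u$, in the spirit of the stability inequality of Sternberg--Zumbrun \cite{SZ}.
\end{rema}

Here $\cO = M$, and we take $\tau = 0$. If $\Sigma$ is empty, then so is $Z$ by Lemma \ref{lemm:blowup}(ii), and both sides in the theorem are $+\infty$. Otherwise $\Sigma$ is a closed hypersurface, and $\Gamma \to \Sigma$ in $C^{2,\alpha}$ by Theorem \ref{theo:regularity}. As $u$ changes sign across $\Gamma$, the hypersurface $\Sigma$ bounds $\Omega$, and $\bm n_\Gamma = \nabla u/|\nabla u|$ converges to $\bm n$. We identify functions on $\Gamma$ and on $\Sigma$ through the graph.

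For a small $\eta > 0$ independent of $i$, the $\eta$-neighborhood $\cU$ of $\Gamma$ has Fermi coordinates $(y,z) \in \Gamma \times (-\eta,\eta)$, in which $g = dz^2 + g_\Gamma + O(|z|)$. Functions on $\Gamma$ are extended to $\cU$ independently of $z$. Write $\mbh_\eps := \mbh(z/\eps)$ and $\mbh_\eps' := \mbh'(z/\eps)$. By Lemma \ref{lemm:blowup}(ii), $Z \subset \{|z| \leq C\eps\}$. So, after decreasing $\sigma$, \eqref{eq:decay} gives
\begin{equation} \label{eq:tail}
\mbh_\eps' + \eps |\nabla u| + \eps^2 |\nabla^2 u| \leq C (e^{-\sigma |z|/\eps} + \eps^2) \quad \text{on } \cU.
\end{equation}
The only other information that we need about $u$ is of leading order. We postpone the proofs of this lemma and the next until the theorem has been deduced.

\begin{lemm} \label{lemm:leading}
Uniformly on $\cU$, for unit vectors $\bm e \perp \partial_z$,
\[ |u - \mbh_\eps| + |\eps \nabla u - \mbh_\eps' \partial_z| + |\eps \nabla_{\bm e} \nabla u - \mbh_\eps' \nabla_{\bm e} \partial_z| = O(\eps^{3/4}). \]
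\end{lemm}

Fix $\chi \in C^\infty_c((-\eta,\eta);[0,1])$ equal to $1$ near $0$, and define
\[ \bm X := \chi(z) \partial_z, \qquad \psi := \eps \, \bm X \cdot \nabla u. \]
It is convenient to normalize by $dm := \eps^{-1} d\mu_g$ and
\[ \cQ(w_1,w_2) := \int_M \big[ \nabla w_1 \cdot \nabla w_2 + \eps^{-2} W''(u) w_1 w_2 \big] \, dm, \]
so that the eigenvalues of $\cQ$ in $L^2(dm)$ are $\eps^{-1} \lambda_\ell(E_i)$. We use the norms
\[ \Vert f \Vert^2 := \int_\Gamma (|\nabla f|^2 + f^2) \, d\mu_\Gamma, \qquad \Vert \zeta \Vert_\eps^2 := \int_M (|\nabla \zeta|^2 + \eps^{-2} \zeta^2) \, dm. \]

\begin{lemm} \label{lemm:blocks}
If $\eta$ is small enough, there is $c_0 > 0$ with the following property. Uniformly over $f \in C^1(\Gamma)$ and over $\zeta \in C^1(M)$ with
\begin{equation} \label{eq:orthogonal}
\int_{-\eta}^\eta \zeta(y,z) \mbh_\eps' \, dz = 0 \quad \text{for all } y \in \Gamma,
\end{equation}
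we have
\begin{align}
\cQ(f\psi,f\psi) & = \eo \, \delta^2 A\{f\bm n,f\bm n\} + o(1) \Vert f \Vert^2, \label{eq:block.tangent} \\
|\cQ(f\psi,\zeta)| & \leq C \eps^{1/4} \Vert f \Vert \, \Vert \zeta \Vert_\eps, \label{eq:block.cross} \\
\cQ(\zeta,\zeta) & \geq c_0 \Vert \zeta \Vert_\eps^2. \label{eq:block.normal}
\end{align}
\end{lemm}

\begin{proof}[Proof of Theorem \ref{theo:lower}]
By \eqref{eq:tail} and Lemma \ref{lemm:leading}, uniformly in $y$,
\begin{equation} \label{eq:fiber}
\int_{-\eta}^\eta \psi^2 \, \frac{dz}{\eps} \to \eo, \qquad \int_{-\eta}^\eta \psi \mbh_\eps' \, \frac{dz}{\eps} \to \eo, \qquad \int_{-\eta}^\eta \psi \, \frac{dz}{\eps} \to 2, \qquad \int_{-\eta}^\eta |z \psi| \, \frac{dz}{\eps} \to 0.
\end{equation}
Given $w \in C^1(M)$, put $f := \int_{-\eta}^\eta w \mbh_\eps' \, dz \big/ \int_{-\eta}^\eta \psi \mbh_\eps' \, dz$. Then $\zeta := w - f\psi$ satisfies \eqref{eq:orthogonal}. Since $\int \zeta^2 \, dm \leq \eps^2 \Vert \zeta \Vert_\eps^2$,
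\[ \int_M w^2 \, dm = \eo \int_\Sigma f^2 + o(1) (\Vert f \Vert^2 + \Vert \zeta \Vert_\eps^2). \]

Let $\lambda < \lambda_\ell(A)$. Require $f$ to be orthogonal in $L^2(\Sigma)$ to the first $\ell-1$ eigenfunctions of $\delta^2 A$; these are $\ell-1$ linear conditions on $w$. Then $\delta^2 A\{f\bm n,f\bm n\} - \lambda \int_\Sigma f^2$ is bounded below both by $(\lambda_\ell(A) - \lambda) \int_\Sigma f^2$ and by $\int_\Sigma (|\nabla f|^2 - Cf^2)$. It is therefore at least $c_1 \Vert f \Vert^2$ for a fixed $c_1 > 0$. By Lemma \ref{lemm:blocks},
\[ \cQ(w,w) - \lambda \int_M w^2 \, dm \geq (\eo c_1 - o(1)) \Vert f \Vert^2 + (c_0 - o(1)) \Vert \zeta \Vert_\eps^2 \geq 0. \]
Every $\ell$-dimensional subspace of $C^1(M)$ contains such a $w \neq 0$, so $\eps^{-1} \lambda_\ell(E_i) \geq \lambda$. Let $\lambda \uparrow \lambda_\ell(A)$ and combine with Theorem \ref{theo:upper}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemm:leading}]
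Let $T := 2\sigma^{-1} |\log \eps|$. Apply Proposition \ref{prop:flat} at $y \in \Gamma$, with $\Lambda$ constant. The normal geodesic through $y$ is the axis $\{x'=0\}$, on which $z = \eps t$. For $|t| \leq T$, the choice $\gamma = \sigma/8$ turns $O_*(\eps^k)$ into $O(\eps^{k-1/4})$. So \eqref{eq:flat.first} bounds the first two terms there.

By \eqref{eq:normal}, $\nabla' c(0) = O(\eps^2)$ and $\partial_j \partial_k c(0) = \eps \, \sff_\Gamma(y)_{jk} + O(\eps^2)$ for $j,k \leq n-1$. On the same segment, \eqref{eq:flat.second} therefore gives
\[ \partial_t \partial_j v = O(\eps^{7/4}), \qquad \partial_k \partial_j v = \eps \, \mbh'(t) \, \sff_\Gamma(y)_{jk} + O(\eps^{7/4}). \]
The Christoffel symbols in the coordinates $x$ are $O(\eps^2 T)$ there, and $\nabla^2 z = \sff_\Gamma(y) + O(|z|)$ by the Riccati equation. Dividing by $\eps$ bounds the third term.

For $|z| \geq \eps T$, the right side of \eqref{eq:tail} is $O(\eps^2)$. So the second and third terms are $O(\eps)$. So is $\partial_z (u - \mbh_\eps)$, which we integrate from $|z| = \eps T$ to bound the first term.
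\end{proof}

\begin{proof}[Proof of Lemma \ref{lemm:blocks}]
Let $S := \nabla \bm X = \chi \nabla^2 z + \chi' \, dz^2$, a bounded symmetric tensor, and
\[ P := \eps \langle S, \nabla^2 u \rangle + \eps \ricc(\nabla u, \bm X) + \bm X \cdot \nabla \mfh_i. \]
Differentiating \eqref{eq:pde} gives Bochner's formula
\begin{equation} \label{eq:bochner}
\Delta \nabla u = \eps^{-2} W''(u) \nabla u + \ricc(\nabla u) + \eps^{-1} \nabla \mfh_i.
\end{equation}
Pair it with $\eps w \bm X$ and integrate by parts. Since $\nabla \psi = \eps \nabla_{\bm X} \nabla u + \eps S \nabla u$, the result is $\cQ(\psi,w) = \int [ \eps S(\nabla u, \nabla w) - Pw ] \, dm$. Replacing $w$ by $fw$ and using the product rule, we obtain the exact identity
\begin{equation} \label{eq:identity}
\cQ(f\psi,w) = \int_\cU \big[ \nabla f \cdot (\psi \nabla w - w \nabla \psi) - P f w + \eps S(\nabla u, \nabla (fw)) \big] \, dm.
\end{equation}
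Let $\nabla^\top$ be the part of the gradient orthogonal to $\partial_z$, and $q(y) := |\sff_\Gamma|^2 + \ricc(\bm n_\Gamma,\bm n_\Gamma)$. Lemma \ref{lemm:leading} gives
\begin{equation} \label{eq:coefficients}
|\psi - \mbh_\eps'| + |\eps S \nabla u| + |\nabla^\top \psi| + |S \nabla \psi| + |P - q \mbh_\eps' - \chi \partial_z \mfh_i| = O(\eps^{3/4}).
\end{equation}
Here we used that $\nabla^2 z$ annihilates $\partial_z$, that $z \mbh_\eps' = O(\eps)$, and that $\mbh_\eps'$, $\eps \nabla u$, $\eps \nabla^2 u$ are $O(\eps)$ wherever $\chi \neq 1$, by \eqref{eq:tail}.

Take $w = f\psi$ in \eqref{eq:identity}. By \eqref{eq:coefficients}, the integrand is
\[ \psi^2 |\nabla f|^2 - P \psi f^2 + O(\eps^{3/4}) \, \eps |\nabla u| \, (|\nabla f|^2 + f^2). \]
Integrating in $z$ with \eqref{eq:tail}, \eqref{eq:fiber} and \eqref{eq:coefficients},
\[ \cQ(f\psi,f\psi) = \int_\Gamma \big[ \eo |\nabla f|^2 - (\eo q + 2 \partial_z \mfh_i) f^2 \big] \, d\mu_\Gamma + o(1) \Vert f \Vert^2. \]
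As $\Gamma \to \Sigma$ in $C^2$ and $\mfh_i \to \mfh$ in $C^1$, comparison with \eqref{eq:second.variation} proves \eqref{eq:block.tangent}.

Next take $w = \zeta$. By \eqref{eq:coefficients} and the boundedness of $P$,
\[ \Big| \cQ(f\psi,\zeta) - \int_\Gamma \int_{-\eta}^\eta \mbh_\eps' \, g_\Gamma^{jk} \, \partial_{y_j} f \, \partial_{y_k} \zeta \, \frac{dz}{\eps} \, d\mu_\Gamma \Big| \leq C \int_\cU (|f| + |\nabla f|) (\eps^{3/4} |\nabla \zeta| + |\zeta|) \, dm. \]
The double integral vanishes, as one sees by differentiating \eqref{eq:orthogonal} in $y$. By Cauchy--Schwarz, the right side is at most $C \eps^{-1/2} \Vert f \Vert \cdot \eps^{3/4} \Vert \zeta \Vert_\eps$. This proves \eqref{eq:block.cross}.

Finally, \eqref{eq:orthogonal} and the one-dimensional spectral gap (Lemma \ref{lemm:gap}) give, for each $y$,
\[ \int_{-\eta}^\eta \big[ (\partial_z \zeta)^2 + \eps^{-2} W''(\mbh_\eps) \zeta^2 \big] \, dz \geq \mu \int_{-\eta}^\eta \big[ (\partial_z \zeta)^2 + \eps^{-2} \zeta^2 \big] \, dz. \]
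Replacing $\mbh_\eps$ by $u$ and inserting the volume factor $1 + O(\eta)$ lowers $\mu$ by at most $o(1) + C\eta$. This is less than $\mu/2$ if $\eta$ is small. Add $|\nabla^\top \zeta|^2$, integrate over $\Gamma$, and use $W''(u) \geq \kappa$ on $M \setminus \cU$ to get \eqref{eq:block.normal}.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

\begin{proof}[Proof of (a)]
If $\lambda_\ell(A) < 0$, then $\lambda_\ell(E_i) < 0$ for large $i$, by Theorem \ref{theo:upper}.
\end{proof}

\begin{proof}[Proof of (b)]
The closure of $\Gamma'$ is a compact subset of $\reg V$, where $\Theta$ is locally constant. So it lies in $\Sigma_1$, and Theorem \ref{theo:regularity} applies with $\Sigma' = \Gamma'$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\ell := \ind_A(V;\Omega) + \nul_A(V;\Omega) + 1$, so that $\lambda_\ell(A) > 0$. By Theorem \ref{theo:lower}, $\lambda_\ell(E_i) > 0$ for large $i$. Thus $\delta^2 E_i$ has at most $\ell-1$ nonpositive eigenvalues.
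\end{proof}

\section{Further questions}

\begin{enumerate}
\item \textbf{Several sheets.} Can the Toda system of \cite{WW1, WW2}, with its error estimates, be obtained by linearizing at a stack of flat layers?
\item \textbf{Rougher data.} Only one derivative of $\mfh_i$ appears in \eqref{eq:identity}. Does Theorem \ref{theo:lower} remain true if $\mfh_i$ converges merely in $C^1$?
\end{enumerate}

\appendix

\section{Derivation of \eqref{eq:bounds}, \eqref{eq:decay}, \eqref{eq:ratio}} \label{app:apriori}

These arguments go back to \cite{Modica} and \cite[Section 3]{HT}. We include them to cover variable $\mfh_i$ and $g$.

At a maximum of $u$ we have $W'(u) \leq C\eps$, while $W'(s) \geq \kappa(s-1)$ for $s \geq 1$. Minima are treated likewise, so $|u| \leq 1 + C\eps$. Interior estimates at scale $\eps$ give the rest of \eqref{eq:bounds}.

In the next two paragraphs we use the metric $\eps^{-2} g$. There $\Delta u = W'(u) + a$ with $a := \eps \mfh_i$, and $|\nabla a| + |\ricc| \leq C\eps^2$. So \eqref{eq:bochner} reads $\Delta \nabla u = W''(u) \nabla u + O(\eps^2)$, and
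\begin{equation} \label{eq:bochner.scalar}
\tfrac12 \Delta |\nabla u|^2 \geq |\nabla^2 u|^2 + W''(u) |\nabla u|^2 - C\eps^2 |\nabla u|.
\end{equation}

\emph{Decay.} Off $Z$ this gives $\Delta |\nabla u|^2 \geq \kappa |\nabla u|^2 - C\eps^4$. Let $B_s(p)$ miss $Z$, where $s \leq r_0/\eps$ and $r_0 = r_0(M,g)$ is small, and let $r := \dist(p,\cdot)$. Since $\Delta r \leq C/r$, we have $\Delta \cosh(2\sigma r) \leq \kappa \cosh(2\sigma r)$ for small $\sigma$. The maximum principle gives
\[ |\nabla u|^2 \leq C (e^{-2\sigma s} \cosh(2\sigma r) + \eps^4) \quad \text{on } B_s(p). \]
Evaluating at $p$, with $s = \min\{\dist(p,Z), r_0/\eps\}$, gives the gradient bound in \eqref{eq:decay}. The Hessian bound follows from interior estimates for the equation of $\nabla u$.

\emph{Discrepancy.} Let $G(s) := B\eps(2-s^2)$ and $F := W + G$, where $B$ is a large constant. Suppose that $D := \tfrac12 |\nabla u|^2 - F(u)$ has a positive maximum. At that point $|\nabla u|^2 > 2F \geq B\eps$. Also $\nabla D = 0$ makes $F'$ an eigenvalue of $\nabla^2 u$, so $|\nabla^2 u|^2 \geq (F')^2$. By \eqref{eq:bochner.scalar},
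\[ 0 \geq \Delta D \geq F' (G' - a) + 2B\eps |\nabla u|^2 - C\eps^2 |\nabla u| \geq F'(G' - a) + B\eps |\nabla u|^2. \]
If $u \geq \tfrac12$, then $W' \leq C\eps$ and $G' \leq -B\eps$. So $F'$ and $G' - a$ are both negative for large $B$, a contradiction. The case $u \leq -\tfrac12$ is symmetric. If $|u| \leq \tfrac12$, then $W'G' \geq 0$, so $F'(G' - a) \geq -|aW'| - a^2/4 \geq -C\eps$ with $C$ independent of $B$. As $|\nabla u|^2 \geq 2\min_{[-1/2,1/2]} W > 0$, this is again a contradiction for large $B$. Hence $D \leq 0$, and in the metric $g$,
\begin{equation} \label{eq:discrepancy}
\eps |\nabla u|^2 \leq e_\eps(u) + 2B.
\end{equation}

\emph{Monotonicity.} For any vector field $\bm Y$, \eqref{eq:pde} implies
\begin{multline*}
\divg \big[ (e_\eps(u) + \mfh_i u) \bm Y - \eps (\bm Y \cdot \nabla u) \nabla u \big] \\
= (e_\eps(u) + \mfh_i u) \divg \bm Y - \eps \nabla_{\nabla u} \bm Y \cdot \nabla u + u \, \bm Y \cdot \nabla \mfh_i.
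\end{multline*}
Take $\bm Y = \tfrac12 \nabla \dist(p_i,\cdot)^2$, for which $\nabla \bm Y = g + O(r^2)$ on $B_r(p_i)$, and integrate over this ball. By \eqref{eq:discrepancy}, $I(r) := \int_{B_r(p_i)} e_\eps(u) \, d\mu_g$ satisfies
\[ r I'(r) \geq (n - 1 - Cr^2) I(r) - Cr^n \qquad (r \leq r_0). \]
So $e^{Cr} (r^{1-n} I(r) + 1)$ is nondecreasing. For fixed $r$, \ref{it:varifold} and \ref{it:equipartition} now give
\[ \limsup_i r_i^{1-n} I(r_i) + 1 \leq e^{Cr} \big( \eo r^{1-n} \Vert V \Vert(\bar B_r(p)) + 1 \big). \]
Letting $r \to 0$ proves \eqref{eq:ratio}.

\section{Derivation of \eqref{eq:linear.perp}, \eqref{eq:linear.full}} \label{app:linear}

We recall the well-known spectral gap of the heteroclinic, with its proof.

\begin{lemm} \label{lemm:gap}
There are $\mu \in (0,1)$ and $T_0 < \infty$ such that, for $T \in [T_0,\infty]$ and $f \in H^1(-T,T)$,
\[ q_T(f) := \int_{-T}^T \big[ (f')^2 + W''(\mbh) f^2 \big] \geq \mu \Vert f \Vert_{H^1(-T,T)}^2 - \mu^{-1} \Big( \int_{-T}^T f \mbh' \Big)^2. \]
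\end{lemm}

\begin{proof}
For compactly supported $f$, $q_\infty(f) = \int (\mbh')^2 ((f/\mbh')')^2$. By Fatou's lemma, any $f \in H^1(\RR)$ with $q_\infty(f) \leq 0$ is therefore a multiple of $\mbh'$.

If the lemma fails, there are $T_j \to \infty$ and $f_j$ of unit $H^1$ norm with $\int f_j \mbh' \to 0$ and $\limsup q_{T_j}(f_j) \leq 0$. A subsequence converges locally, weakly in $H^1$ and uniformly, to some $f \in H^1(\RR)$ with $\int f\mbh' = 0$. Since $W''(\mbh) \geq \kappa$ outside a compact set, $q_\infty(f) \leq 0$, and so $f = 0$. For the same reason, $\liminf q_{T_j}(f_j) \geq \min\{1,\kappa\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemm:linear}]
Let $f := \rho \phi^\perp$. Since $\int \phi^\perp \mbh' \, dt = 0$, for small $\gamma$ we have
\[ \Big| \int_\RR f \mbh' \, dt \Big| = \Big| \int_\RR f \, (1 - e^{\gamma|t|}) \mbh' \, dt \Big| \leq C\gamma \Vert f(x',\cdot) \Vert_{L^2(\RR)}. \]
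Apply Lemma \ref{lemm:gap} on each vertical line, integrate by parts, and use \eqref{eq:separation}:
\[ (\mu - C\gamma^2) \Vert f \Vert_{H^1}^2 \leq \int_{\RR^n} \big[ |\nabla f|^2 + W''(\mbh) f^2 \big] = \int_{\RR^n} \big[ |\nabla \rho|^2 (\phi^\perp)^2 - f \rho \, (L\phi)^\perp \big]. \]
Here $|\nabla \rho|^2 (\phi^\perp)^2 = 2\gamma^2 f^2$, which is absorbed on the left. Also $\Vert \rho (L\phi)^\perp \Vert_{L^2} \leq C \Vert \rho L\phi \Vert_{L^2}$ by Cauchy--Schwarz, because $e^{\gamma|t|} \mbh' \in L^2(\RR)$. This proves \eqref{eq:linear.perp}. For \eqref{eq:linear.full}, write
\[ \phi = \phi^\perp + \frac{\phi(x',0) - \phi^\perp(x',0)}{\mbh'(0)} \, \mbh' \]
and use \eqref{eq:linear.perp} with the trace inequality $\Vert f \Vert_{L^2(\{t=0\})} \leq \Vert f \Vert_{H^1(\RR^n)}$.
\end{proof}

\end{document}
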